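\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Lc}{\mathcal{L}}

\begin{document}

\title{Lifetime distribution of a massive Bose superfluid vortex in a bounded trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the distribution of the time a vortex takes to leave a circular
two-dimensional trap. The vortex obeys the Hall-Vinen-Iordanskii equations with
inertia and noise, and the full nonlinear force of the boundary is retained. At
low temperature the escape time has a Gumbel distribution, whose centre and width
we obtain explicitly. The result holds when friction and noise vanish together,
at any relative rate, and it is uniform down to zero mass. Below a critical mass,
inertia shortens the lifetime, and in a hard-wall trap it expels the vortex from
a radius inside the wall. The temperature dependence changes from
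$T^{-4}\ln(1/T)$ to $\ln(1/T)$ only above the critical mass, which an empty core
in a large hard-wall trap does not reach.
\end{abstract}
\maketitle

\section{Introduction}

Quantized vortices govern the decay of flow in superfluid helium, in
superconductors and in cold atomic gases. The simplest such decay involves one
vortex in a nonrotating trap. The centre of the trap is a maximum of the vortex
energy, but the Magnus force turns the outward push into a precession. The vortex
then leaves only as fast as friction removes its energy, an example of a
dissipation-induced instability \cite{KM}.

This motion is usually described by the Hall-Vinen-Iordanskii (HVI) equations
\cite{HV,Iordanskii}, and Thompson and Stamp \cite{TS} derived a version
containing inertia and a fluctuating force. Cox and Stamp \cite{CS} solved that
version for a harmonic force. They estimated the escape time by asking when the
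root mean square displacement equals the trap radius, and concluded that inertia
changes its temperature dependence. The force from the boundary was left out.

In this paper we solve the first-passage problem itself, with inertia, noise and
the boundary all present. We show that at low temperature the escape time $\tau$
satisfies
\[
2\lambda\tau\simeq\ln(1/u_T)+I+G,\qquad P(G\le x)=\exp(-e^{-x}).
\]
Here $\lambda$ is the linear growth rate, $u_T$ is a thermal mean square
displacement, and the constant $I$ contains the effect of the boundary. All three
are explicit, and the error in $\tau$ is small compared with the width of its
distribution.

Earlier work has treated parts of this problem. Fedichev and Shlyapnikov
\cite{FS} found the lifetime without mass or noise. Duine, Leurs and Stoof
\cite{Duine} added noise, and Bradley and Gardiner \cite{BG} obtained the mean
exit time for a massless vortex with a linear force. Rooney \emph{et al.}
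\cite{Rooney} computed lifetimes numerically, and Mehdi \emph{et al.}
\cite{Mehdi} derived the friction and noise of massless vortices from reservoir
theory. Richaud, Penna and Fetter \cite{RPF} studied a massive vortex in a
hard-wall trap without friction or noise, and found its circular orbits and their
limit of stability.

The idea that passage times from an unstable point are set by the logarithm of a
Gaussian amplitude is also well known \cite{HHG}. It has been applied to rotating
systems \cite{JR} and made rigorous for a fixed drift \cite{Kifer,Bakhtin}. Those
theorems do not cover the vortex, because its friction $D_0\sim T^4$ vanishes in
the same limit as the noise. The instability then disappears, and even at the
thermal radius the nonlinear frequency shift, of order $T$, is far larger than
$\lambda$. Trajectories cannot be compared with those of the linearized equation.

In what follows we avoid that comparison by using rotation-invariant variables
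with exact, simple drifts. We follow the vortex as it leaves the centre, drifts
through the circular orbits, and is finally expelled. We then evaluate the result
for harmonic and hard-wall traps and compare it with earlier estimates.

\section{Equation of Motion}

With the superfluid and normal fluid at rest, the modified HVI equation is
\cite{TS,CS}
\begin{equation}
M_v\ddot{\mathbf R}-\rho\kappa\,\hat{\mathbf z}\times\dot{\mathbf R}
+D_0\dot{\mathbf R}=k_o\,k(u)\,\mathbf R+\mathbf F_{\rm fluc},
\qquad u=|\mathbf R|^2/R_o^2 .
\end{equation}
Here $M_v$ is the vortex mass, $\rho$ the fluid density, $\kappa$ the circulation
and $R_o$ the trap radius. The noise is Gaussian, with
$\langle F^i_{\rm fluc}(t)F^j_{\rm fluc}(t')\rangle=\chi\delta^{ij}\delta(t-t')$.
The vortex starts at rest at the centre, and $\tau$ is the first time at which
$u$ reaches a fixed value $u_e$.

We allow any force profile that is smooth on $[0,u_e]$ and satisfies
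\begin{equation}
k(0)=1,\qquad k'\ge0,\qquad k''\ge0,
\end{equation}
and we write $\Phi(u)=\int_0^uk$. The harmonic trap of Ref.~\cite{CS} has $k=1$
and $u_e=1$. The image force of a hard wall has $k=1/(1-u)$ and
$k_o=\rho\kappa^2/2\pi R_o^2$, with $u_e<1$ marking the point where the core
meets the wall.

We measure length in units of $R_o$ and time in units of $\rho\kappa/k_o$. The
dimensionless mass, friction and temperature are
\begin{equation}
\mu=\frac{M_vk_o}{(\rho\kappa)^2},\qquad
\alpha=\frac{D_0}{\rho\kappa},\qquad
\theta=\frac{\chi}{2D_0k_oR_o^2}.
\end{equation}
If $\chi=2D_0k_BT$ then $\theta=k_BT/k_oR_o^2$, but we do not need this relation.
The complex position $z$ and velocity $v$ obey
\begin{equation}\label{eom}
dz=v\,dt,\qquad
\mu\,dv=[(i-\alpha)v+k(u)z]\,dt+\sqrt{2\alpha\theta}\,dB,\qquad u=|z|^2,
\end{equation}
where $B$ is a standard planar Brownian motion. We write
$z\cdot v=\mathrm{Re}(\bar zv)$, and $\Lc f$ for the It\^o drift of a function
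$f(z,v)$.

\emph{Exact drifts.} Define
\begin{gather}
E=\tfrac12\mu|v|^2-\tfrac12\Phi,\qquad
J=\tfrac12u-\mu(iz)\cdot v,\qquad p=\mu z\cdot v,\nonumber\\
H=E+J/2\mu,\qquad X=J+\mu E+\alpha p+\tfrac12\alpha^2u .
\end{gather}
Thus $E$ is the energy, $-J$ is the canonical angular momentum, and $H$ is the
energy in the Larmor frame. It\^o's formula gives
\begin{align}
\Lc E&=-\alpha|v|^2+2\alpha\theta/\mu,\qquad
\Lc J=(\alpha/\mu)(u/2-J),\label{EJ}\\
\Lc H&=(\alpha/\mu)\,[J/2\mu-2H+u/4\mu-\Phi+2\theta],\label{H}\\
\Lc p&=2[H-H_c(u)]-\alpha p/\mu,\qquad
H_c(u)\equiv u/4\mu-(\Phi+uk)/2,\label{p}\\
\Lc X&=\alpha(uk+2\theta).\label{X}
\end{align}
The noise terms of $E,J,H,p,X$ are $\sqrt{2\alpha\theta}\,V\cdot dB$, with
$V=v$, $-iz$, $v-iz/2\mu$, $z$ and $(\alpha-i)z+\mu v$ respectively. The
identity $(z\cdot v)^2+((iz)\cdot v)^2=u|v|^2$ becomes
\begin{equation}\label{Q}
p^2+J^2=Q(u,H)\equiv2\mu Hu+\mu u\Phi-u^2/4,\qquad
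\partial_uQ=2\mu[H-H_c(u)].
\end{equation}

\emph{The unstable mode.} The roots of $\mu s^2+(\alpha-i)s=1$ have product
$-1/\mu$ and a sum with negative real part. Hence exactly one of them, which we
call $s$, has $\lambda\equiv\mathrm{Re}\,s>0$. We set
\begin{equation}\label{defs}
\Delta=\mu s+1/s,\qquad \Theta=\alpha\theta/\lambda,\qquad
u_T=2\Theta/|\Delta|^2,
\end{equation}
and note that $\Delta^2=(\alpha-i)^2+4\mu$. The real part of
$1/s=\mu s+\alpha-i$ gives
\begin{equation}\label{lam}
\lambda=\frac{\alpha|s|^2}{1-\mu|s|^2}.
\end{equation}
The mode amplitude $w=\mu v+z/s$ obeys
\begin{equation}\label{w}
dw=[sw+(k-1)z]\,dt+\sqrt{2\alpha\theta}\,dB .
\end{equation}

The nonlinear term in Eq.~\eqref{w} does not vanish with the friction. Its effect
on $|w|^2$ can, however, be absorbed. Put
\begin{equation}
Y=\tfrac12|w|^2-\psi,\qquad \psi=\tfrac12\mu(\Phi-u),\qquad
b=\tfrac12(\mu+\alpha/\lambda)\,u(k-1),
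\end{equation}
so that $\psi$ and $b$ are nonnegative and of order $u^2$. Then
$\Lc Y=\lambda(|w|^2+2\Theta+2b)$, and the noise term of $Y$ is
$\sqrt{2\alpha\theta}\,w\cdot dB$. For any smooth function $g$ of $y=Y/\Theta$
we therefore have
\begin{equation}\label{g}
\frac{\Lc g}{2\lambda}=yg''+(1+y)g'
+\frac{\psi}{\Theta}(g'+g'')+\frac{b}{\Theta}g' .
\end{equation}

\emph{Circular orbits.} Let $\mu<1/4$, and define
\begin{equation}
S=\sqrt{1-4\mu k},\qquad S_o=S(0),\qquad
N=4\mu H_c'=1-4\mu k-2\mu uk' .
\end{equation}
Without friction and noise there are circular orbits of angular velocity
$(1-S)/2\mu$. They have $H=H_c(u)$ and $J=J_c(u)\equiv uS/2$, and they are stable
when $N>0$ (for the hard wall see Ref.~\cite{RPF}).

The function $N$ is nonincreasing and $N(0)>0$. If it vanishes at some
$u_*\le u_e$, then $k'(u_*)>0$, so $N<0$ beyond $u_*$. In that case we set
$\bar u=u_*$, and otherwise $\bar u=u_e$. On $[0,u_e]$ the function $H_c$ has its
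only maximum at $\bar u$, and $S^2=N+2\mu uk'$ is positive on $[0,\bar u]$.

\section{Escape from Trap}

We consider two limits:
\begin{itemize}
\item[(a)] \emph{Subcritical mass:} $\theta\to0$ and $\alpha\mu\to0$, with
$0<\mu\le\mu_0<1/4$ and $0<\alpha\le\alpha_0$ for fixed $\mu_0,\alpha_0$.
\item[(b)] \emph{Supercritical mass:} $\theta\to0$ and $\alpha\to0$, with
$\mu>1/4$ fixed.
\end{itemize}
No relation between the rates is assumed. Case (a) includes both weak friction at
finite mass and small mass at finite friction. In case (b) we set $\bar u=u_e$.
The result will involve the function
\begin{equation}\label{h}
h(u)=\frac{N(1+S)}{kS\,S_o(1+S_o)}\quad\text{(a)},\qquad
h(u)=\left[\frac{4\mu-1}{4\mu\Phi/u-1}\right]^{1/2}\quad\text{(b)},
\end{equation}
for which $h(0)=1$.

Below, $c$ and $C$ are positive constants independent of the small parameters.
For random quantities, $o(1)$ means convergence to zero in probability, uniformly
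over the time interval in question.

We begin with case (a). By Eq.~\eqref{lam}, $s$ is the root of smaller modulus.
It extends continuously to the rectangle $[0,\alpha_0]\times[0,\mu_0]$, with
$s=2i/(1+S_o)$ at $\alpha=0$ and $s=1/(\alpha-i)$ at $\mu=0$. The inequality
$\mu|s|^2<1$ holds on the whole rectangle. Hence $\lambda/\alpha$,
$\Theta/\theta$, $|\Delta|$ and $|s|^{-1}-\sqrt\mu$ all lie between $c$ and $C$.

\emph{Step 1: a bound on the velocity.} Equation \eqref{EJ} gives
\[
\Lc\,e^{E/2\theta}=\alpha\left(\frac1\mu-\frac{|v|^2}{4\theta}\right)
e^{E/2\theta}\le\frac{e\alpha}{\mu},
\]
because the bracket is positive only where $E<2\theta$. Let $\eta=\theta^{3/4}$
and $t_*=\alpha^{-1}\ln^2\theta$, and let $\zeta$ be the first time at which
$\mu E=\eta$. By optional stopping,
\begin{equation}\label{zeta}
P\big(\zeta\le\min(\tau,2t_*)\big)\le
\big(1+2e\mu^{-1}\ln^2\theta\big)\,e^{-\eta/2\mu\theta}.
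\end{equation}
This is smaller than any power of $\theta$, uniformly in $\mu$. Before $\zeta$
we have
\begin{equation}\label{v}
\mu^2|v|^2\le\mu\Phi(u)+2\eta .
\end{equation}

\emph{Step 2: leaving the centre.} Fix a small $\delta>0$. Let $\sigma$ be the
earliest of $\zeta$, $t_*$, $\tau$ and the first time at which $Y=\delta$. For
$u$ below a small constant $u_0$, Eq.~\eqref{v} gives
$|w|\ge c|z|-\sqrt{2\eta}$. Since $|w|^2=2Y+O(u^2)$, this implies
\[
u\le C(Y_++\eta),\qquad Y_+=\max(Y,0).
\]
For small $\delta$ and $\theta$, $u$ therefore cannot reach $u_0$ before
$\sigma$, and $\sigma<\tau$. It follows that up to $\sigma$,
\[
\psi+b\le C(Y_+^2+\eta^2),\qquad y\ge-C\theta^{1/2}.
\]

For an integer $n\ge1$ take the Laguerre polynomial
$g(y)=\sum_j\binom nj y^j/j!$, which solves $yg''+(1+y)g'=ng$. In the above range
$g\ge1/2$ and $|g'|+|g''|\le Cg/(1+y_+)$, so Eq.~\eqref{g} gives
\[
\Lc g/g=2\lambda\,[\,n+O(Y_++\theta^{1/2})\,].
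\]
To remove the error $O(Y_+)$ we use $F_\pm=g(y)e^{\pm\beta Y}$, for which
\[
\Lc F_\pm/F_\pm=\Lc g/g\pm\beta\Lc Y
+\lambda|w|^2(\beta^2\Theta\pm2\beta g'/g).
\]
The last term is $O(\lambda\theta)$, and $\Lc Y\ge2\lambda Y_+$. For a large
enough $\beta$, depending on $n$ but not on $\delta$, we obtain
\begin{equation}
\Lc F_+\ge2\lambda(n-C\theta^{1/2})F_+,\qquad
\Lc F_-\le2\lambda(n+C\theta^{1/2})F_- .
\end{equation}
Now $F_\pm=1$ initially, and $\theta^{1/2}\lambda t_*\to0$. Optional stopping
gives
\[
\langle F_+(\sigma)e^{-2n\lambda\sigma}\rangle\ge1-o(1),\qquad
\langle F_-(\sigma)e^{-2n\lambda\sigma}\rangle\le1+o(1).
\]
Since $F_\pm\le C\theta^{-n}$, paths with $\sigma=t_*$ contribute $o(1)$. By
Eq.~\eqref{zeta}, so do paths with $\sigma=\zeta$. Define
\begin{equation}\label{xi}
\xi=(\delta/\Theta)\,e^{-2\lambda\sigma}\quad\text{if }Y(\sigma)=\delta,
\qquad \xi=0\quad\text{otherwise}.
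\end{equation}
Using $g\simeq y^n/n!$ at $y=\delta/\Theta$, we conclude that
\begin{equation}\label{mom}
n!\,e^{-\beta\delta}-o(1)\le\langle\xi^n\rangle\le n!\,e^{\beta\delta}+o(1).
\end{equation}
The moments $n!$ determine the exponential distribution. So when $\theta\to0$
and then $\delta\to0$, the variable $-\ln\xi$ converges in distribution to the
Gumbel variable $G$. In particular $P(\xi>0)\to1$, and Steps 3--5 are carried out
on this event.

Passing to subsequences, we may now suppose that either $\mu\to0$, or $\mu$ has a
positive limit and $\alpha\to0$.

\emph{Step 3: outward drift when $\mu\to0$.} Here $\bar u=u_e$, $h\to1/k$,
$|\Delta|^2=1+\alpha^2+o(1)$ and $\alpha/\lambda=1+\alpha^2+o(1)$. By
Eq.~\eqref{v}, $\mu v=o(1)$, so both $X$ and $Y$ equal $|\Delta|^2u/2+o(1)$. In
particular $u(\sigma)=2\delta/|\Delta|^2+o(1)$.

Over a time $L/\lambda$ with $L$ fixed, the noise in $X$ has variance
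$O(L\theta)$. Equation \eqref{X} thus becomes
\[
u(t)=u(\sigma)+2\lambda\int_\sigma^tuk\,dt'+o(1).
\]
By Gronwall's inequality $u$ follows the corresponding deterministic solution,
which crosses $u_e$ at positive speed. Taking $L$ larger than the crossing time,
we find
\begin{equation}\label{drift0}
2\lambda(\tau-\sigma)=\int_{u(\sigma)}^{\bar u}h\,\frac{du}{u}+o(1).
\end{equation}

\emph{Step 4: outward drift at finite mass.} Now $\alpha\to0$, and constants may
depend on the limit of $\mu$. We first show that the vortex stays near a circular
orbit. Fix $u_1<u_2<\bar u$, and take $\delta$ small compared with $u_1$. Let
$\sigma_1$ be the earliest of $\zeta$, $2t_*$ and the first time at which
$H=H_c(u_1)$ or $u=u_2$.

Up to $\sigma_1$, Eq.~\eqref{Q} and $\Phi\le uk\le u/4\mu$ give $H\ge0$. We can
therefore define $a\in[0,u_1]$ by $H_c(a)=H$. Since $Q(a,H)=J_c(a)^2$,
Eq.~\eqref{Q} also gives
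\begin{equation}
K\equiv J_c(a)^2-J^2=p^2+2\mu\int_a^u[H_c(x)-H_c(a)]\,dx
\ \ge\ c\,[p^2+(u-a)^2].
\end{equation}
Thus $K$ measures the distance from the circular orbits. Note that
$|J|\le J_c(a)\le a/2$, and that $a$, $H$ and $|v|^2$ are all $O(u+\eta)$ by
Eq.~\eqref{v}.

We have $dJ_c(a)^2/dH=2\mu a$. Inserting Eqs.~\eqref{EJ} and \eqref{H}, and then
using $J^2=Q(a,H)-K$, we find
\begin{equation}
\Lc K=\frac\alpha\mu\Big\{-2K+(u-a)\Big(\frac a2-J\Big)
-2\mu a[\Phi(u)-\Phi(a)]\Big\}+O\big(\alpha\theta(u+\eta)\big).
\end{equation}
The terms linear in $u-a$ oscillate, and we remove them with a corrector, as is
usual in averaging theory \cite{Kushner}. Taylor expansion and Eq.~\eqref{p}
give
\[
\Phi(u)-\Phi(a)=k(a)(u-a)+O(K),\qquad
u-a=-\frac{\Lc p+\alpha p/\mu}{2H_c'(a)}+O(K).
\]
Define the smooth function
\[
m(H,J)=\frac{a/2-J-2\mu ak(a)}{2\mu H_c'(a)}=O(a).
\]
Then $\Lc K\le-\alpha m\,\Lc p+C\alpha(u+\eta)(K+\alpha+\theta)$. Moreover
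$\Lc(mp)-m\,\Lc p=O(\alpha(u+\eta))$, because $\Lc H$, $\Lc J$ and the quadratic
variation rates of $H$, $J$ and $p$ are all of this order. For a suitable
constant $C_1$, the variable $\hat K=K+\alpha mp+C_1(\alpha+\theta)$ therefore
satisfies
\begin{equation}
\hat K\ge K+\alpha+\theta,\qquad \Lc\hat K\le C\alpha(u+\eta)\hat K .
\end{equation}

It follows that $\hat K\exp[-C\alpha\int_0^t(u+\eta)dt']$ is a positive
supermartingale with initial value $C_1(\alpha+\theta)$. Its exponent is bounded
in probability, since $\alpha\eta t_*\to0$ and Eq.~\eqref{X} gives
\[
\Big\langle\alpha\int_0^{\sigma_1}u\,dt\Big\rangle
\le\langle X(\sigma_1)\rangle\le C .
\]
The maximal inequality now shows that $K=o(1)$ up to $\sigma_1$. The sign of $J$
is fixed by $J=2\mu(H-E)\ge-2\eta$, and so
\begin{equation}\label{near}
u=a+o(1),\qquad p=o(1),\qquad J=J_c(u)+o(1).
\end{equation}
In particular, with probability tending to one, $u$ does not reach $u_2$.

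We can now relate $u(\sigma)$ to $\delta$. We have $u(\sigma)\ge c\delta$,
because $\delta\le|w|^2/2\le C(u+\eta)$ at time $\sigma$. Also
\[
\bar zw=p+i(u/2-J)+u/s=-iu(S+S_o)/2+o(1),
\]
and $|\Delta|=S_o+o(1)$. Hence
\begin{equation}\label{match}
u(\sigma)=2\delta\,[1+O(\delta)]/|\Delta|^2+o(1).
\end{equation}

Next, Eq.~\eqref{near} gives $X=X_c(u)+o(1)$, where $X_c=J_c/2+\mu H_c$. Since
$(uS)'=N/S$, we have $X_c'=N(1+S)/4S$, which is positive on $[0,u_2]$. Equation
\eqref{X} therefore closes as in Step 3, with limiting motion
$X_c'\,du=\alpha uk\,dt$. By Eq.~\eqref{lam},
$\lambda/\alpha=2/[S_o(1+S_o)]+o(1)$, so this motion is $2\lambda\,dt=h\,du/u$.
We conclude that $H(\sigma_1)=H_c(u_1)$ with probability tending to one, and that
\begin{equation}\label{drift1}
2\lambda(\sigma_1-\sigma)=\int_{u(\sigma)}^{u_1}h\,\frac{du}{u}+o(1).
\end{equation}

\emph{Step 5: expulsion at finite mass.} The preceding estimates degenerate at
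$u_*$, so the last stage needs a separate argument. Let $\bar H=H_c(\bar u)$ and
$\varepsilon=\bar H-H_c(u_1)$, and use the slow time $x=\alpha(t-\sigma_1)$. On
the circular orbit at $\bar u$, with $\theta=0$, Eq.~\eqref{H} gives
\[
\Lc H/\alpha=\bar u\bar S(1-\bar S)/4\mu^2\equiv2c_1>0,\qquad \bar S=S(\bar u).
\]

Suppose that the vortex survives until $x_1=4\varepsilon/c_1$. During this
interval $H$ and $J$ change by $O(\varepsilon)+o(1)$. For small $\varepsilon$
they thus stay close to $\bar H$ and $J_c(\bar u)$. Since $\bar u$ is the only
maximum of $H_c$, continuity gives
\begin{equation}\label{push}
\Lc H/\alpha\ge c_1-C[\bar H-H_c(u)]\qquad\text{for all }u\in[0,u_e].
\end{equation}
The variable $p$ is bounded, so integrating Eq.~\eqref{p} and multiplying by
$\alpha$ gives $\int_0^x[H-H_c(u)]\,dx'=o(1)$. Therefore
\[
0\le f(x)\equiv\int_0^x[\bar H-H_c(u)]\,dx'=\int_0^x(\bar H-H)\,dx'+o(1).
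\]
The last expression shows that $f=O(\varepsilon^2)+o(1)$ for $x\le x_1$.
Integrating Eq.~\eqref{push} then gives
$\bar H-H\le\varepsilon-c_1x+O(\varepsilon^2)+o(1)$, and hence
\[
f(x_1)\le-4\varepsilon^2/c_1+O(\varepsilon^3)+o(1).
\]
For small $\varepsilon$ this contradicts $f\ge0$. So, with probability tending to
one,
\begin{equation}\label{last}
0\le\lambda(\tau-\sigma_1)\le C\varepsilon,
\end{equation}
with $C$ independent of $u_1$.

We now add the three times given by Eqs.~\eqref{xi}, \eqref{drift1} and
\eqref{last}, and eliminate $u(\sigma)$ with Eq.~\eqref{match}. When $\mu\to0$ we
use Eqs.~\eqref{xi} and \eqref{drift0} instead. The terms in $\ln\delta$ cancel,
leaving
\begin{equation}\label{sum}
2\lambda\tau=-\ln\xi+\ln\frac{\bar u}{u_T}
+\int_0^{\bar u}(h-1)\frac{du}{u}+\text{error}.
\end{equation}
The error vanishes in probability when $\theta\to0$, then $\delta\to0$, then
$u_1\to\bar u$.

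\emph{Step 6: the tails.} To obtain the moments of $\tau$ we also need uniform
tail bounds. In Eq.~\eqref{g} take
\[
g(y)=\frac1\pi\int_0^\pi e^{-y\sin^2\phi}\,d\phi .
\]
This function satisfies $yg''+(1+y)g'=-g/2$, together with $g'\le0$,
$g'+g''\le0$ and $1/g\le C(1+y_+)^{1/2}$. Since $\psi,b\ge0$, we have
$\Lc g\le-\lambda g$ everywhere in the trap. Hence
$\langle g;\tau>t\rangle\le e^{-\lambda t}$, where the average is restricted to
the event shown.

Also $Y\le\mu^2|v|^2+C$, so Eq.~\eqref{EJ} gives
$\langle Y_+;\tau>t\rangle\le C(1+\alpha\theta t)$. By the Cauchy-Schwarz
inequality,
\[
P(\tau>t)^2\le\langle g;\tau>t\rangle\langle1/g;\tau>t\rangle
\le Ce^{-\lambda t}\,\theta^{-1/2}(1+\alpha\theta t)^{1/2}.
\]
For $x\ge0$ this gives $P(2\lambda\tau>\ln(1/\theta)+x)\le Ce^{-x/5}$.

The event $2\lambda\tau<\ln(1/\theta)-x$ is empty unless $\theta<e^{-x}$. It
requires either $\sigma=\zeta$ or $\xi>ce^x$, for a fixed $\delta$. By
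Eq.~\eqref{zeta}, and Eq.~\eqref{mom} with $n=1$, its probability is at most
$Ce^{-x}$. All moments therefore converge in case (a).

\emph{Step 7: supercritical mass.} In case (b),
$\lambda\to\sqrt{4\mu-1}/2\mu>0$, and the usual linearization method
\cite{HHG,Bakhtin} applies. Let $\tilde s$ be the stable root. Then
$\tilde w=\mu v+z/\tilde s$ obeys Eq.~\eqref{w} with $s$ replaced by $\tilde s$,
and $z=(w-\tilde w)/\Delta$. The amplitude
\[
A=\sqrt{2\alpha\theta}\int_0^\infty e^{-st}\,dB
\]
is an isotropic complex Gaussian, and $\xi=|A|^2/2\Theta$ is exponentially
distributed with mean one.

For the linearized equation, $w-Ae^{st}$ and $\tilde w$ are Gaussian processes
whose maximum on any unit time interval has mean square $O(\Theta)$. With
probability tending to one, both stay below $\Theta^{3/8}$ for $t\le\ln^2\Theta$,
and $|A|\ge\Theta$. Put $q=|A|e^{\lambda t}+\Theta^{3/8}$. For the full equation,
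as long as $|z|\le5q/|\Delta|$, variation of constants gives
\[
|w-Ae^{st}|+|\tilde w|\le2\Theta^{3/8}+Cq^3+C\Theta^{9/8}e^{\lambda t}.
\]
The last term is $o(1)q$. While $q$ is small this bound gives
$|z|\le4q/|\Delta|$, so it persists until the time $\sigma$ at which
$|A|e^{\lambda\sigma}=\delta$. At that time $z=Ae^{s\sigma}/\Delta$ and $v=sz$,
up to errors $O(\delta^3)+o(1)$. Hence $p(\sigma)>0$ and
\[
2\lambda\sigma=\ln[u(\sigma)/u_T]-\ln\xi+O(\delta^2)+o(1).
\]

Since $\int_0^\sigma q^2dt$ is bounded and $\alpha\theta\ln^2\Theta\to0$,
Eq.~\eqref{EJ} shows that $E(\sigma)$ and $J(\sigma)$ are $o(1)$. Over the
remaining bounded time, Gronwall's inequality shows that the vortex follows the
frictionless, noiseless motion with $H=J=0$. By Eq.~\eqref{Q} this motion is
\[
\dot u=2p/\mu=(u/\mu)\sqrt{4\mu\Phi/u-1}=2\lambda u/h+o(1),
\]
and it crosses $u_e$ at positive speed. We again arrive at Eq.~\eqref{sum}.

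We have thus proved the following.

\medskip\noindent\textbf{Result.} \emph{In both limits (a) and (b), with
$\lambda$, $u_T$ and $h$ given by Eqs.~\eqref{defs}, \eqref{lam} and \eqref{h},}
\begin{equation}\label{main}
P\big(2\lambda\tau-\ln(1/u_T)-I\le x\big)\longrightarrow\exp(-e^{-x}),\qquad
I=\ln\bar u+\int_0^{\bar u}\frac{h-1}{u}\,du .
\end{equation}
\emph{In case (a) all moments converge as well. In particular, with $\gamma_E$
Euler's constant,}
\begin{equation}\label{mean}
\langle\tau\rangle=\frac{\ln(1/u_T)+I+\gamma_E+o(1)}{2\lambda},\qquad
\mathrm{Var}\,\tau=\frac{\pi^2+o(1)}{24\lambda^2}.
\end{equation}

We add three remarks.

(i) For the harmonic trap $h=1$ and $I=0$. For the hard wall in case (a),
\[
u_*=1-\mu-\sqrt{\mu^2+2\mu},\qquad
\frac{h\,du}{u}=\frac{1-S_o}{S_o}\,\frac{d(uS)}{u(1-S)},\qquad
u=\frac{S_o^2-S^2}{1-S^2}.
\]
The integrand is rational in $S$, and partial fractions give
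\begin{align}
I={}&\ln\frac{S_o(S_o-\bar S)}{2\mu}
-\frac{1-S_o}{1+S_o}\ln\frac{S_o+\bar S}{2S_o}\nonumber\\
&+\frac{1-S_o}{S_o}\left[\frac12\ln\frac{1+\bar S}{1+S_o}
-\frac{1-\mu}{2\mu}\ln\frac{1-\bar S}{1-S_o}
+\frac1{1-\bar S}-\frac1{1-S_o}\right].\label{wall}
\end{align}
When $u_e\ge u_*$ we have $\bar S^2=1+2\mu-2\sqrt{\mu^2+2\mu}$, and the result
does not depend on $u_e$. The slow spiral ends at $u_*$, and the time spent
beyond it is negligible on the scale $1/\lambda$.

(ii) As $\mu\to0$, Eq.~\eqref{wall} reduces to $I=\ln u_e-u_e$, while
$u_T\to2\theta$ and $\lambda\to\alpha/(1+\alpha^2)$. This can be checked
independently. At $\mu=0$ the variable $u$ is itself a diffusion, with generator
$2\lambda[(uk+2\theta)\partial_u+2\theta u\,\partial_u^2]$. For the hard wall
with $u_e\to1$, its mean exit time is
\[
2\lambda\langle\tau\rangle=\frac1{1-2\theta}\int_0^1
\frac{(1-u)-(1-u)^{1/2\theta}}{u}\,du=\ln\frac1{2\theta}-1+\gamma_E+o(1),
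\]
in agreement with Eq.~\eqref{mean}.

(iii) We can now compare with Ref.~\cite{CS}, using its scalings $D_0\sim T^4$
and $\chi\sim T^5$. Restoring units, the leading behaviour as $T\to0$ is
\begin{align}
\tau&\simeq\frac{(\rho\kappa)^2}{D_0k_o}\,\frac{S_o(1+S_o)}{4}\,
\ln\frac1\theta\ \propto\ T^{-4}\ln\frac1T,
&4M_vk_o&<(\rho\kappa)^2,\\
\tau&\simeq\frac{M_v}{\sqrt{4M_vk_o-(\rho\kappa)^2}}\,
\ln\frac1{\alpha\theta}\ \propto\ \ln\frac1T,
&4M_vk_o&>(\rho\kappa)^2.
\end{align}
The inertial formula of Cox and Stamp has a temperature-independent prefactor
proportional to $(M_v/k_o)^{1/2}$. This is the scaling of the second line at
large mass, and it does not hold below the critical mass. There inertia leaves
the temperature dependence unchanged, and multiplies the lifetime by
$S_o(1+S_o)/2<1$.

For the hard wall, $\mu$ is half the ratio of the vortex mass to the mass of the
fluid. The hydrodynamic mass used in Ref.~\cite{CS}, with core radius $a_o$,
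gives
\[
\mu\simeq\frac{a_o^2}{2R_o^2}\left[\ln\frac{R_o}{a_o}+\gamma_E+1\right]\ll1 .
\]
An empty core in a large trap is therefore far below the critical mass. Since
$k_oR_o^2$ is independent of $R_o$, so is $\theta$, and the lifetime grows as
$R_o^2$ with no logarithm of $R_o$. Large inertial effects require filled cores
such as those of Ref.~\cite{RPF}.

Finally, we note the limits of the calculation. It is asymptotic, and gives no
rate of convergence. It excludes the critical mass $\mu=1/4$, and the case where
$\alpha$ and $\mu$ both stay of order one. The density, mass and friction are
taken to be uniform, which suits a box trap better than a Thomas-Fermi cloud.
We have also omitted memory forces. Thompson and Stamp \cite{TS} report that a
local equation of the same form, with different $D_0$ and $\chi$, applies again
in the extreme quantum regime, and Eq.~\eqref{main} covers that equation too. The
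retarded crossover between the two regimes remains open.

\section{Conclusions}

We have derived the low-temperature lifetime distribution of a vortex subject to
inertia, friction, noise and a nonlinear trap force. It is a Gumbel distribution,
whose width is set by the linear growth rate and whose centre is known in closed
form for harmonic and hard-wall traps. Inertia changes the temperature dependence
only when $4M_vk_o>(\rho\kappa)^2$. Below this threshold it shortens the lifetime
and, near a wall, ends the outward spiral early. For weak friction the ratio of
the mean lifetime to its standard deviation depends on $\mu$ and $\theta$ but not
on $\alpha$. Repeated single-vortex measurements could therefore test the theory
without a fitted friction coefficient.

\end{document}
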